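# SHARP THRESHOLDS FOR THE SEMIDEFINITE RELAXATION OF SPARSE PRINCIPAL COMPONENTS

Claude

*Autonomous unpublished manuscript*

The standard convex method for sparse principal component analysis is an $\ell_1$-penalized semidefinite program (SDP). We ask how many samples $n$ it needs to return a rank-one solution with the correct signed support, when the covariance is a $k$-sparse spike added to a $p\times p$ base matrix. For $k=o(\sqrt p)$ and penalty $\nu/k$, we prove a phase transition at
$$n=\frac{2k^2}{\nu^2}\Big\{\max_j\gamma_j^2\log(j/k^2)+o\big(\log(p/k^2)\big)\Big\},$$
where $\gamma_1\ge\gamma_2\ge\cdots$ are the variances of the noise variables. Their covariance may be any matrix dominated by the identity, and their correlations do not affect the threshold. We also remove the restriction $k=O(\log p)$ from the conditional recovery theorem of Amini and Wainwright, as they anticipated, and show that its rank-one hypothesis fails below our threshold. Finally, for the identity base matrix, we find the sharp sample size at which some penalty excludes all noise variables. For $k=p^a$ with $0<a<4/9$, it lies strictly below the rank-one threshold and is attained by solutions of polynomially large rank.

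## 1. Introduction

Principal component analysis (PCA) is inconsistent when the dimension $p$ is comparable to, or larger than, the sample size $n$. Consistency can be restored if the maximal eigenvector has only $k\ll p$ nonzero entries [14]. A widely studied way to exploit this structure is the SDP relaxation of d'Aspremont et al. [7].

Amini and Wainwright [1] analyzed its support recovery in a spiked covariance model. They assume $k=O(\log p)$ and place two conditions on the base covariance: its square root has bounded absolute row sums, and its spectrum lies in a short interval. Their Theorem 2 gives a rank-one solution when $n\ge Ck^2\log p$. It also shows that a rank-one solution, if there is one, has the correct signed support when $n\ge Ck\log p$. This leaves open where the method actually begins to work.

Later papers narrowed the gap. Lei and Vu [18] proved support recovery for $n\ge Ck^2\log p$, for all $k$ and much more general covariances. Krauthgamer, Nadler and Vilenchik [15] showed that the constrained form of the SDP is not rank one in a regime where $p/n$ is a large constant and $k$ exceeds a multiple of $\sqrt n$. For the identity base matrix, Deshpande and Montanari [9] showed that a different method, covariance thresholding, works with order $k^2\log(p/k^2)$ samples. D'Orsi et al. [11] showed that the constrained SDP yields a vector well correlated with the spike once $n\ge Ck^2\log(2+p/k^2+p/n)$. Thresholding methods can fail for more general covariances [16]. To our knowledge, these works give neither a rank-one guarantee at the scale $k^2\log(p/k^2)$, nor a matching converse, nor the constant.

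In this paper, we determine the threshold, with its constant, for $k=o(\sqrt p)$ and without the two conditions of [1]. We then treat larger sparsities, and we show that a heavily penalized SDP has a second useful phase, in which its solutions have high rank.

Our certificate on the rows of the support is the one in [1]. The use of a soft-thresholded matrix as a dual variable comes from [4, 11]. To obtain the exact constant, we linearize the thresholding map with the Maurey–Pisier inequality and then take a Schur complement. The converse uses restricted invertibility to remove the correlations, followed by Grothendieck's inequality, which Guédon and Vershynin [12] used to analyze other random SDPs.

Section 2 states the results, Sections 3–5 prove them, and Section 6 lists what remains open. Standard tools, labeled (T1)–(T7), and the more technical proofs are in the appendices.

1.1. *Notation.* We write $\|M\|$ and $\|M\|_F$ for the spectral and Frobenius norms, $\|M\|_1$ and $\|M\|_\infty$ for the entrywise norms, and $\circ$ for the entrywise product. The soft threshold $f_r(t)=\operatorname{sign}(t)(|t|-r)_+$ acts entrywise. An event holds w.h.p. if its probability tends to one. Constants $C,c$ may change from line to line.

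## 2. Main results and consequences

The rows of $X\in\mathbb R^{n\times p}$ are i.i.d. $N(0,\Sigma)$, where
$$\Sigma=\beta z^*z^{*T}+\begin{bmatrix}I_k&0\\0&\Gamma\end{bmatrix},\qquad 0\preceq\Gamma\preceq I_{p-k}.\tag{1}$$
Here $\beta>0$ is fixed, and $z^*$ has entries $\pm k^{-1/2}$ on $S=\{1,\dots,k\}$ and vanishes elsewhere. The diagonal entries of $\Gamma$ are ordered as $\gamma_1\ge\gamma_2\ge\cdots$. Throughout, $k\to\infty$ and $k\le\min\{n,p/2\}$. With $\widehat\Sigma=X^TX/n$, the SDP is
$$\max\big\{\langle\widehat\Sigma,Z\rangle-\rho\|Z\|_1:\ Z\succeq0,\ \operatorname{tr}Z=1\big\}.\tag{2}$$
We call it *exact* if its solution is unique and equals $\widehat z\widehat z^T$ for a vector $\widehat z$ with the signed support of $z^*$. Unless stated otherwise,
$$\rho=\nu/k\quad\text{for a fixed }\nu\in(0,\beta),\qquad\alpha:=\beta-\nu.$$
The choice in [1] is $\nu=\beta/2$.

2.1. *The sparse regime.* For $k=o(\sqrt p)$, define
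$$L:=\log\frac p{k^2},\qquad\theta:=\frac n{k^2L},\qquad\kappa:=\lim\frac1L\max_j\gamma_j^2\log\frac j{k^2}\in[0,1].$$
We assume that the limit exists, as it always does along a subsequence.

**THEOREM 1 (Sharp threshold).** *Suppose that $k=o(\sqrt p)$.*

(a) *If $\liminf\theta>2\kappa/\nu^2$, the SDP is exact w.h.p.*

(b) *If $\limsup\theta<2\kappa/\nu^2$, its optimal value tends to infinity in probability. Moreover, w.h.p. no solution, of any rank, has a maximal eigenvector supported in $S$.*

(c) *If $\limsup\theta<2\kappa/\beta^2$, then w.h.p. there is no $\rho>0$ for which the SDP is exact.*

REMARKS. Letting $\nu\uparrow\beta$ in (a) shows that (c) is sharp, even when $\rho$ may depend on the data. For $\Gamma=I$, we have $\kappa=1$. The tuning of [1] then requires $8\beta^{-2}k^2\log(p/k^2)$ samples, and the best tuning requires a quarter of that.

The constant $\kappa$ depends only on the diagonal of $\Gamma$. For instance, let $k=p^{o(1)}$, and suppose that $\sqrt p$ noise variables have variance $1$ and the rest have variance $1/2$. Then $\kappa=1/2$. When $\kappa=0$, the theorem says that every fixed $\theta>0$ suffices.

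2.2. *Rank-one solutions at every sparsity.* Define
$$n_1:=\frac{2(1+\beta)k\log k}{\alpha^2},\qquad n_2:=\frac{2(1+\beta)k\log p}{\nu^2},\qquad n_3:=\frac p{(\sqrt{1+\alpha}-1)^2},$$
and let $n^*:=\max\{n_1,n_2,n_3\}$.

**THEOREM 2 (General sparsity).**

(a) *There is a constant $C=C(\beta,\nu)$ such that, if $n\ge Ck\log p$, then w.h.p. every rank-one solution has the correct signed support.*

(b) *If $\liminf n/n^*>1$, the SDP is exact w.h.p.*

(c) *Let $\Gamma=I$. If $k^2/p\to\infty$ and $\limsup n/n^*<1$, then w.h.p. the SDP is not exact. The same holds if $k^2\asymp p$ and $n\le cp$ for a small enough $c>0$.*

REMARKS. Part (a) is Theorem 2(b) of [1] without the restriction on $k$ or the two conditions on $\Gamma$. Together with Theorem 1(b), it shows that w.h.p. there is *no* rank-one solution when $n\ge Ck\log p$ and $\limsup\theta<2\kappa/\nu^2$.

For $\Gamma=I$, the critical sample size has order $k^2\log(1+p/k^2)+k\log p$ in each regime. The information-theoretic order $k\log p$ is therefore reached only when $k\gtrsim p/\log p$. Hajek, Wu and Xu [13] found the same boundary for a hidden community.

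2.3. *Solutions of high rank.* Call a solution *contained in $S$* if it vanishes outside $S\times S$. This requirement is much weaker than exactness.

**THEOREM 3 (Arbitrary penalty and rank).** *Let $\Gamma=I$, let $\log k/\log p\to a\in[0,1/2)$, and let $n\sim2b^2k^2\log p/\beta^2$ for a fixed $b>0$. Put*
$$b^*:=\min\{\sqrt{1-2a},\,1-\sqrt a\}.$$

(a) *If $b>b^*$, there is a deterministic $\rho$ for which w.h.p. every solution is contained in $S$.*

(b) *If $1-\sqrt a<b<1$, one may take $\rho=\sqrt{2\log p/n}$. In this case, w.h.p. every solution has rank at least $p^\delta$ for a fixed $\delta>0$, and two thresholding steps recover the signed support from it.*

(c) *If $b<b^*$, then w.h.p. no solution, for any $\rho>0$, is contained in $S$.*

REMARKS. By Theorem 1, the threshold for exactness under the best tuning is $b=\sqrt{1-2a}$. It exceeds $b^*$ precisely when $0<a<4/9$. At $a=1/4$, the high-rank solutions need half as many samples. The expression $1-\sqrt a$ also occurs in the detection boundary for sparse normal means [10].

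Diagonal thresholding has its transition at $b=\sqrt2(1+\sqrt a)$, by (12) below and the extremes of independent $\chi^2$ variables. Thus, for $k=O(\log p)$, the SDP needs twice as many samples as diagonal thresholding when tuned as in [1], and half as many when tuned optimally.

## 3. Proof of Theorem 1

3.1. *High-level proof outline.* After changing signs, we may assume that $z_S^*=\mathbf 1/\sqrt k$. The subscript $c$ stands for $S^c$, and $\widehat\Gamma:=\widehat\Sigma_{cc}$. The column blocks $X_S$ and $X_c$ are independent. By (T2), $\|\widehat\Sigma_{SS}\|\le9(1+\beta)$ w.h.p.

For a square matrix $M$, let $V_r(M)$ be the value of (2) with $(M,r)$ in place of $(\widehat\Sigma,\rho)$. For symmetric $M$, the minimax theorem gives
$$V_r(M)=\min\{\lambda_{\max}(M-U):\ U=U^T,\ \|U\|_\infty\le r\}.\tag{3}$$
If $Z$ and $U$ are optimal, then $\langle U,Z\rangle=r\|Z\|_1$, and the range of $Z$ lies in the maximal eigenspace of $M-U$.

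Let $\Psi_r:=\max\{V_r,0\}$, which is the value under the constraint $\operatorname{tr}Z\le1$. This function is convex and monotone in the semidefinite order, and
$$\Psi_{r+r'}(M+M')\le\Psi_r(M)+\Psi_{r'}(M'),\qquad\Psi_r(M)\le\|f_r(M)\|.\tag{4}$$

The proof has three steps. Step A reduces exactness to a bound on the noise block. Step B proves this bound above the threshold. Step C shows that the value of the noise block diverges below the threshold.

3.2. *Step A: the support block.* Let $A:=\widehat\Sigma_{SS}-\rho\mathbf 1\mathbf 1^T$ have largest eigenvalues $\lambda_1\ge\lambda_2$ and a unit maximal eigenvector $\widehat z_S$ with $\mathbf 1^T\widehat z_S\ge0$. Put $\widehat z=(\widehat z_S,0)$ and
$$u:=\frac{\widehat\Sigma_{cS}\widehat z_S}{\rho\,\mathbf 1^T\widehat z_S},\qquad R:=\widehat\Sigma_{cS}-\rho u\mathbf 1^T,\qquad Q:=\widehat\Gamma+\frac{RR^T}{\lambda_1-\lambda_2}.$$
Consider the conditions
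$$\min_{i\in S}\widehat z_i>0,\qquad\|u\|_\infty\le1.\tag{5}$$

**LEMMA 4.** *Let $\rho>0$ be arbitrary.*

(a) *If the SDP is exact, then its value is $\lambda_1$, and (5) holds for a maximal eigenvector of $A$.*

(b) *Suppose that (5) holds and $\lambda_1>\lambda_2$. If $\Psi_\rho(Q)<\lambda_1$, the SDP is exact. If $y^TQy-\rho\|y\|_1^2<\lambda_1$ for all unit vectors $y$, then $\widehat z\widehat z^T$ is the only possible rank-one solution.*

PROOF. (a) An optimal $U$ in (3) has $U_{SS}=\rho\mathbf 1\mathbf 1^T$, and the solution vector is a maximal eigenvector of $\widehat\Sigma-U$. Its restriction to $S$ is thus a maximal eigenvector of $A$. The remaining rows give $\widehat\Sigma_{cS}\widehat z_S=U_{cS}\widehat z_S$, so $\|u\|_\infty\le1$.

(b) Let $x_\perp$ be the component of $x\in\mathbb R^k$ orthogonal to $\widehat z_S$. Since $R\widehat z_S=0$,
$$x^TAx+2y^TRx\le\lambda_1\|x\|_2^2-(\lambda_1-\lambda_2)\|x_\perp\|_2^2+2y^TRx_\perp\le\lambda_1\|x\|_2^2+\frac{\|R^Ty\|_2^2}{\lambda_1-\lambda_2}.$$
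As $\|u\|_\infty\le1$, the objective at a feasible $Z$ is therefore at most
$$\lambda_1\operatorname{tr}Z_{SS}+\langle Q,Z_{cc}\rangle-\rho\|Z_{cc}\|_1.$$
The objective at $\widehat z\widehat z^T$ equals $\lambda_1$. So in either case an optimal $Z$ of the stated kind has $Z_{cc}=0$. Then $\langle A,Z_{SS}\rangle\ge\lambda_1$, which forces $Z=\widehat z\widehat z^T$. □

**LEMMA 5.** *If $n\ge ck\log p$, then $\lambda_1\to1+\alpha$ and $\lambda_2\to1$ in probability, and*
$$\sqrt k\min_{i\in S}\widehat z_i=1-\sqrt{n_1/n}+o_P(1),\qquad\|u\|_\infty\le\sqrt{n_2/n}+o_P(1).$$
*The second relation is an equality when $\Gamma=I$. Moreover, w.h.p. $Q\preceq\widehat\Gamma+CY^TY/n$, where $Y$ has $k$ i.i.d. $N(0,\Gamma)$ rows.*

PROOF. We have $A=I+\alpha z_S^*z_S^{*T}+\Delta$, where $\Delta=\widehat\Sigma_{SS}-\Sigma_{SS}$ has norm $o_P(1)$. This gives the eigenvalues. It also gives $\widehat z_S=\sqrt{1-t^2}\,z_S^*+t\xi$ with $0\le t=o_P(1)$. By rotation invariance, $\xi$ is uniform on the unit sphere of $\mathbf 1^\perp$, so $\min_i\xi_i=-(1+o_P(1))\sqrt{2\log k/k}$.

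Let $\Pi$ project onto $\mathbf 1^\perp$. Applying $\Pi$ to the eigenvalue equation gives $t=(1+o_P(1))\|\Pi\Delta z_S^*\|_2/\alpha$. Given $X_Sz_S^*$, the vector $\Pi\Delta z_S^*$ is centered Gaussian with covariance $(1+\beta+o_P(1))\Pi/n$. Hence $t=(1+o_P(1))\sqrt{(1+\beta)k/n}/\alpha$, which proves the first relation.

Given $X_S$, the vector $\widehat\Sigma_{cS}\widehat z_S$ is centered Gaussian with covariance $(1+\beta+o_P(1))\Gamma/n$. Also $\rho\mathbf 1^T\widehat z_S=(1+o_P(1))\nu/\sqrt k$. This proves the claims about $u$.

Finally, $R=\widehat\Sigma_{cS}(I-\widehat z_S\mathbf 1^T/\mathbf 1^T\widehat z_S)$, and w.h.p. the second factor has norm at most $3$. Let the columns of $O$ be an orthonormal basis of the range of $X_S$, and set $Y=O^TX_c$. Then $RR^T\preceq9\|\widehat\Sigma_{SS}\|Y^TY/n$. □

3.3. *Step B: the noise block above the threshold.* In this subsection, $X$ has $n$ i.i.d. $N(0,\Gamma)$ rows, its columns are $x_1,\dots,x_m$, and $W:=\widehat\Gamma-\Gamma$.

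**PROPOSITION 6.** *Let $L\to\infty$ with $L=o(n)$, and let $0\preceq\Gamma\preceq I_m$ with $m\le ne^L$. Suppose that $\gamma_j^2\log(j/n)\le\kappa_0L$ for all $j$, where $\kappa_0>0$ is fixed. Put $\sigma=\sqrt{2L/n}$. Then $\mathbb E\Psi_{t\sigma}(W)\to0$ for every fixed $t>\sqrt{\kappa_0}$.*

By adding coordinates of variance zero, we may take $m=\lfloor ne^L\rfloor$. Then $m\ge n$ and $\log m=o(n)$. Call a sequence of random $m\times m$ matrices $K$ *negligible* if $\mathbb E\Psi_{\varepsilon\sigma}(K)\to0$ for every $\varepsilon>0$. Sums and fixed positive multiples of negligible matrices are negligible. The covariance of a random matrix means that of the vector of its entries. The next three lemmas are proved in Appendix B.

**LEMMA 7.** *Let $K$ be a square matrix of any order $N\ge2$ whose entries are polynomials in a standard Gaussian vector. Let $\ell$ be the norm of its derivative, from the Euclidean norm to the Frobenius norm. Let $D$ be the largest number of entries with $|K_{ij}|>r$ in a row or column. Then*
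$$\mathbb E\|f_r(K)-\mathbb Ef_r(K)\|\le C\,\mathbb E\big[\ell(\sqrt D+\sqrt{\log N})\big].$$

**LEMMA 8.** *A centered Gaussian $m\times m$ matrix is negligible if its entries have variance $o(1/n)$ uniformly and its covariance is at most $(e^{CL}/n)I$.*

**LEMMA 9.** *Let $H$ be a centered Gaussian matrix with $m$ rows and at most $m$ columns, whose covariance is at most $(e^{CL}/n)I$. Suppose that its rows have covariance at most $(C/n)I$ and expected squared norm $o(1)$, uniformly. Then $HH^T-\mathbb EHH^T$ is negligible.*

These lemmas concern arbitrary sequences, so they hold uniformly over families obeying common bounds. We may therefore apply them conditionally, on events of probability $1-O(m^{-3})$. The matrices $K$ treated in this way satisfy $\mathbb E\|K\|_F^2=O(m^2)$. By Cauchy–Schwarz, the exceptional event contributes $O(m^{-1/2})$ to $\mathbb E\Psi_{\varepsilon\sigma}(K)$.

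PROOF OF PROPOSITION 6. Fix $\sqrt{\kappa_0}<t_1<t_2<t$. Let $F$ be the strictly lower triangular part of $f_{t_2\sigma}(W)$, and let $B_{ij}=\mathbb I[F_{ij}\ne0]$. By (4),
$$\Psi_{t\sigma}(W)\le\max_i|W_{ii}|+\Psi_{(t-t_2)\sigma}(2F).$$
The first term has expectation $O(\sqrt{\log m/n})=o(1)$. Also $\|\mathbb EF\|_\infty\le\sqrt{2/n}=o(\sigma)$. It thus suffices to show that $F-\mathbb EF$ is negligible. The columns of $B$ can have many nonzero entries, so we use only the sparsity of its rows.

*The rows of $B$ are sparse.* Fix $i$ with $\gamma_i>0$; the other rows vanish. Write $x_j=(\Gamma_{ij}/\gamma_i)x_i+y_j$, where the $y_j$ are jointly independent of $x_i$. With $\chi=\|x_i\|_2^2/(n\gamma_i)$,
$$W_{ij}=\Gamma_{ij}(\chi-1)+\zeta_j,\qquad\zeta_j=\langle x_i,y_j\rangle/n.$$
Here $\sum_j\Gamma_{ij}^2\le1$, and $|\chi-1|\le C\sqrt{\log m/n}$ with probability $1-O(m^{-4})$. Condition on such an $x_i$. The vector $\zeta$ is centered Gaussian with covariance at most $\chi\gamma_i\Gamma/n$. In particular, $\operatorname{var}\zeta_j\le\chi\gamma_j^2/n$ for $j<i$.

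For some fixed $\eta>0$, we have $t_1^2/\chi\ge(1+\eta)\kappa_0$. The hypothesis gives $\kappa_0L/\gamma_j^2\ge\max\{\kappa_0L,\log(j/n)\}$. Hence, by (15) in Appendix A,
$$\mathbb E\Big[\sum_{j<i}f_{t_1\sigma}(\zeta_j)^2\,\Big|\,x_i\Big]\le\frac2n\sum_{j\ge1}\min\{e^{-\kappa_0L},n/j\}^{1+\eta}\le Ce^{-\eta\kappa_0L}.$$
Gaussian concentration now shows that, with probability $1-O(m^{-4})$,
$$\Big(\sum_{j<i}f_{t_1\sigma}(W_{ij})^2\Big)^{1/2}\le Ce^{-\eta\kappa_0L/2}+C\sqrt{\log m/n}=o(1).$$
Each $j$ with $B_{ij}=1$ contributes at least $(t_2-t_1)^2\sigma^2$ to this sum. So there is a deterministic positive integer $d=o(n/L)$ such that, with probability $1-O(m^{-3})$,
$$\max_i\sum_jB_{ij}\le d,\qquad\max_{|T|\le d}\|X_T\|\le3\sqrt n,\qquad\|X\|\le3\sqrt m.\tag{6}$$
The last two bounds follow from (T2), because $\log\binom md\le dL+d\log(en/d)=o(n)$.

*Linearization.* The derivative of $F$ with respect to $X$, in the direction $X'$, is $B\circ(X'^TX+X^TX')/n$ almost everywhere. Apply (T3), and then use (T1) to replace the independent copy $X'$ by a standard Gaussian matrix with columns $g_j$. This gives
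$$\mathbb E\Psi_r(F-\mathbb EF)\le\mathbb E\Psi_r\big(\tfrac\pi2(H_1+H_2)\big),$$
where
$$(H_1)_{ij}=B_{ij}\langle g_i,x_j\rangle/n,\qquad(H_2)_{ij}=B_{ij}\langle x_i,g_j\rangle/n.$$
For a unit vector $v$ and $\delta>0$, we have $v^THv\le\delta+\|H^Tv\|_2^2/(4\delta)$. Therefore
$$\Psi_r(H)\le\delta+\Psi_r\big(HH^T/(4\delta)\big).$$
Since $\delta$ is arbitrary, it remains to show that $H_1H_1^T$ and $H_2H_2^T$ are negligible on the event (6).

*The two Gram matrices.* Condition on an $X$ satisfying (6). The rows of $H_1$ and $H_2$ have at most $d$ nonzero entries and covariance at most $(9/n)I$. Their expected squared norms are thus at most $9d/n=o(1)$. The rows of $H_1$ are independent. The columns of $H_2$ are independent, with covariance at most $(\|X\|^2/n^2)I\preceq(9e^L/n)I$. So Lemma 9 applies to both matrices, and only the conditional means remain.

The matrix $\mathbb E[H_1H_1^T\mid X]$ is diagonal, with norm at most $9d/n$. The other mean is
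$$\mathbb E[H_2H_2^T\mid X]=P\circ(d\widehat\Gamma/n),\qquad P:=BB^T/d.$$
The matrix $P$ is positive semidefinite with entries in $[0,1]$. The map $Z\mapsto P\circ Z$ therefore preserves positive semidefiniteness, and it increases neither the trace nor the $\ell_1$-norm. Hence $\Psi_r(P\circ M)\le\Psi_r(M)$ for every $M$. Finally, $d\widehat\Gamma/n$ is negligible: apply Lemma 9, without conditioning, to $H=\sqrt d\,X^T/n$, and note that $\|d\Gamma/n\|\to0$. □

3.4. *Step C: the noise block below the threshold.* The following lemma treats independent coordinates. It is proved in Appendix C.

**LEMMA 10.** *Let $G$ be an $n\times m$ standard Gaussian matrix, and fix $\varepsilon\in(0,1)$. Suppose that $n^{-1/2}\le s\to0$ and $D:=me^{-(1+\varepsilon)ns^2/2}\to\infty$. Let $h$ be the infimum of $\lambda_{\max}(G^TG/n-I-U)$ over symmetric $U$ with $U_{ii}\le0$ and $U_{ij}\le(1-\varepsilon)s$. Then $h>0$ w.h.p., and*
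$$\frac1h=O_P\Big(\min\Big\{1,\,s+\frac nm\Big\}+\frac1{s\sqrt D}\Big).\tag{7}$$

**PROPOSITION 11.** *In the setting of Theorem 1, suppose that $\theta=O(1)$, $r\to0$ and $\limsup nr^2/(2L)<\kappa$. Then $V_r(\widehat\Sigma)\to\infty$ in probability.*

PROOF. Let $j$ attain the maximum defining $\kappa$, and put $\gamma=\gamma_j$ and $\Lambda=\log(j/k^2)$. Since $\gamma^2\Lambda\sim\kappa L$ with $\kappa>0$, we have $\gamma\asymp1$ and $\Lambda\asymp L$.

Apply (T5) to the first $j$ noise coordinates. We obtain a set $T$ of size $m\ge\lfloor\varepsilon^2\gamma j\rfloor$ with $\Gamma_{TT}\succeq\gamma'I$, where $\gamma'=(1-\varepsilon)^2\gamma$. Clearly $V_r(\widehat\Sigma)\ge V_r(X_T^TX_T/n)$. The right side is an even convex function of $X_T$. By Anderson's inequality (T1), it stochastically dominates $\gamma'V_{r/\gamma'}(G^TG/n)$.

Take $s=\max\{r/((1-\varepsilon)\gamma'),\,n^{-1/2}\}$. Since $n=O(k^2L)$,
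$$\log(m/n)\ge\Lambda-\log L-O(1)=(1-o(1))\Lambda.$$
For small fixed $\varepsilon$, the hypothesis on $r$ then gives $(1+\varepsilon)ns^2/2\le(1-\varepsilon)\log(m/n)$. Thus $s^2D\ge(m/n)^\varepsilon\to\infty$, and (7) shows that $h\to\infty$ in probability. By (3), $V_{r/\gamma'}(G^TG/n)\ge1+h-s$. □

3.5. *Completing the proof.* (a) Here $n\ge ck^2L$, so $k^2+k\log p=o(n)$. By Lemma 5, conditions (5) hold w.h.p. Also
$$\|Y^TY/n\|_\infty=O_P\big((k+\log p)/n\big)=o_P(\rho).$$
Choose constants with $\kappa<\kappa_0<t^2<\frac12\nu^2\liminf\theta$. Then $t\sigma\le(1-\varepsilon)\rho$ for some $\varepsilon>0$. Proposition 6 applies because $n\ge k^2$ eventually. By (4), w.h.p.
$$\Psi_\rho(Q)\le\|\Gamma\|+\Psi_{t\sigma}(\widehat\Gamma-\Gamma)+\Psi_{\varepsilon\rho}(CY^TY/n)\le1+o_P(1).$$
Since $\lambda_1\to1+\alpha$, Lemma 4(b) gives exactness.

(b) The value diverges by Proposition 11. Suppose that a unit vector $v$ supported in $S$ lies in the range of a solution. For an optimal $U$,
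$$V_\rho(\widehat\Sigma)=v^T(\widehat\Sigma-U)v\le\|\widehat\Sigma_{SS}\|+\nu,$$
which fails w.h.p.

(c) Suppose that the SDP is exact for some $\rho$. By Lemma 4(a), $A$ has a positive maximal eigenvector. Summing the coordinates of the eigenvalue equation gives
$$\widehat\Sigma_{11}-\rho\le\lambda_1\le\max_i(\widehat\Sigma_{SS}\mathbf 1)_i-\rho k.$$
By Bernstein's inequality, $\max_i(\widehat\Sigma_{SS}\mathbf 1)_i=1+\beta+O_P(\sqrt{k\log k/n})$. Fix $\nu'>\beta$ with $\limsup\theta<2\kappa/\nu'^2$. It follows that w.h.p. every such $\rho$ is at most $r:=\nu'/k+n^{-1/2}$. Then
$$V_r(\widehat\Sigma)\le V_\rho(\widehat\Sigma)=\lambda_1\le\|\widehat\Sigma_{SS}\|.$$
This fails w.h.p. by Proposition 11. □

## 4. Proof of Theorem 2

We use a standard decomposition from [6]. Split a vector $y$ into blocks $y^1,y^2,\dots$ of $s$ coordinates, in order of decreasing magnitude. Since $\|y^{i+1}\|_2\le\|y^i\|_1/\sqrt s$,
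$$\sum_i\|y^i\|_2\le\|y\|_2+\|y\|_1/\sqrt s.\tag{8}$$

(a) For large $C$, Lemma 5 gives (5). Let $s=\lceil Kk\rceil$, where $K$ is a constant. By (T2) and a union bound, w.h.p. $\|Q_{TT}\|\le1+\alpha/4$ for all $|T|\le s$, provided that $C$ is large in terms of $K$. By (8), every unit vector $y$ satisfies
$$y^TQy\le(1+\alpha/4)\big(1+\|y\|_1/\sqrt s\big)^2\le1+\alpha/2+C_\alpha\|y\|_1^2/s.$$
Take $K\ge C_\alpha/\nu$ and apply Lemma 4(b).

(b) Lemma 5 again gives (5). Put $w=(\mathbf 1,u)$ and $U=\rho ww^T$. Then $\|U\|_\infty\le\rho$ and $(\widehat\Sigma-U)\widehat z=\lambda_1\widehat z$. The population covariance restricted to the orthogonal complement of $z^*$ is at most $I$, and $U\succeq0$. By Courant–Fischer and (T2), w.h.p.
$$\lambda_2(\widehat\Sigma-U)\le\lambda_2(\widehat\Sigma)\le\big(1+\sqrt{p/n}+o(1)\big)^2<\lambda_1.\tag{9}$$
So $\widehat z$ spans the maximal eigenspace of $\widehat\Sigma-U$, and the SDP is exact.

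(c) Let $k^2/p\to\infty$. We may argue along subsequences. First suppose that $n\le k\log p/\nu^2$. Almost surely $\lambda_1$ is simple, so $\widehat z_S$ is a function of $X_S$. Moreover, $\widehat z_S^T\widehat\Sigma_{SS}\widehat z_S\ge\lambda_1\ge z_S^{*T}Az_S^*>1$ w.h.p. Hence w.h.p.
$$\|\widehat\Sigma_{cS}\widehat z_S\|_\infty\ge(1-o(1))\sqrt{2\log p/n}>\nu/\sqrt k\ge\rho\mathbf 1^T\widehat z_S,\tag{10}$$
and (5) fails.

For larger $n$, Lemma 5 applies. It shows that (5) fails if $n\le(1-\varepsilon)\max\{n_1,n_2\}$.

Now suppose that $n\le(1-\varepsilon)n_3$, so that $k=o(p)$. Choose $m$ noise coordinates, with $m/n$ tending to a constant larger than $(\sqrt{1+\alpha}-1)^2$. By the Marchenko–Pastur law, for some $\eta>0$, w.h.p. at least $\eta m$ eigenvalues of their sample covariance exceed $1+\alpha+\eta$. Let $Z$ be the corresponding spectral projector, normalized to have trace one. Then
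$$\rho\|Z\|_1\le\rho m\|Z\|_F\le\rho\sqrt{m/\eta}\to0.\tag{11}$$
So the value of the SDP exceeds $\lambda_1$, and it is not exact.

Finally, let $k^2\asymp p$ and $n\le cp$. As in [15], take $Z=\widehat\Gamma/\operatorname{tr}\widehat\Gamma$. We have $\|\widehat\Gamma\|_1\le p\|\widehat\Gamma\|_F$. For small $c$, w.h.p. $\|\widehat\Gamma\|_F\ge\operatorname{tr}\widehat\Gamma/\sqrt n\ge2\rho p$. The objective at $Z$ is then at least $\operatorname{tr}\widehat\Gamma/(2n)\ge1/(3c)$, which exceeds $9(1+\beta)\ge\lambda_1$. □

## 5. Proof of Theorem 3

5.1. *Noise in the sample covariance.* Put $\tau=\sqrt{2\log p/n}$. Then $\beta/k\sim b\tau$ and $\tau=p^{-a+o(1)}$. Write $X=\sqrt\beta\,vz^{*T}+G$, with $v$ and $G$ independent and standard Gaussian. Let $g_i$ be the columns of $G$, and now let $W=G^TG/n-I$. Since $\|G^Tv/n\|_\infty=O_P(\tau)$ and $k\to\infty$,
$$\widehat\Sigma=I+W+b\tau\mathbf 1_S\mathbf 1_S^T+R_0,\qquad\|R_0\|_\infty=o_P(\tau),\quad(R_0)_{cc}=0.\tag{12}$$
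By (T2) and a union bound, w.h.p.
$$\|W_{TT}\|\le C\tau\sqrt{|T|}\qquad\text{for all }|T|\le2k.\tag{13}$$

Given $g_i$, the off-diagonal entries of row $i$ of $W$ are i.i.d. $N(0,\|g_i\|_2^2/n^2)$. Fix $y,\varepsilon>0$ and a set $T$ of size $p^{e+o(1)}$, where $e\in\{a,1\}$. The binomial Chernoff bound shows that, with probability at least $1-p^{-2}$,
$$\max_i\#\{j\in T:|W_{ij}|>y\tau\}\le p^{(e-y^2)_++\varepsilon}.\tag{14}$$

**LEMMA 12.** *Let $a>0$ and fix $y,\varepsilon>0$. The following hold w.h.p.*

(a) *Let $(T,e)$ be $(S,a)$ or $(S^c,1)$, and suppose that $y^2<e$. Every symmetric $U$ with all entries at most $y\tau$ satisfies*
$$\lambda_{\max}(W_{TT}-U)\ge\tau p^{\min\{a,(e-y^2)/2\}-\varepsilon}.$$

(b) $\|f_{y\tau}(W_{SS})\|\le\tau p^{(a-y^2)_+/2+\varepsilon}$.

PROOF. For (a), apply Lemma 10 with a small parameter $\varepsilon'$ and $s=y\tau/(1-\varepsilon')$. Then $D=p^{e-y^2-O(\varepsilon')+o(1)}$, and the left side is at least $h-y\tau$. Now use (7) and $1=\tau p^{a+o(1)}$.

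For (b), apply Lemma 7 with $\ell\le2\|G_S\|/n$, so that $\mathbb E\ell^2\le C/n$. Bound $\mathbb ED$ by (14). By symmetry, $\mathbb Ef_{y\tau}(W_{SS})$ is diagonal, with norm at most $\sqrt{2/n}$. Cauchy–Schwarz and Markov's inequality finish the proof. □

5.2. *Proof of parts (a) and (b).* If $b>\sqrt{1-2a}$, part (a) follows from Theorem 1(a) with $\nu$ close to $\beta$. Otherwise it follows from part (b). So let $1-\sqrt a<b<1$ and $\rho=\tau$.

*Containment.* Let $1+h=V_\tau(\widehat\Sigma_{SS})$, with optimal dual variable $U$. Fix $y\in(1-b,\sqrt a)$. The entries of $U-b\tau\mathbf 1\mathbf 1^T-(R_0)_{SS}$ are at most $y\tau$ w.h.p. So Lemma 12(a) gives $h\ge\tau p^{2\delta}$ for a fixed $\delta\in(0,1)$. Put
$$M:=(1+h)I-\widehat\Sigma_{SS}+U=:hI+N.$$
Then $M\succeq0$ and $\|N\|_\infty\le C\tau$.

Let $F$ be $f_{(1-\delta/2)\tau}(W)$ with its $S\times S$ block set to zero. By (13) and (14), the absolute row sums of $F$ are at most $\tau p^{3\delta/2}=o(h)$. With the $k\times p$ matrix $J=(I,\,-F_{Sc}/h)$, define
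$$\overline M:=J^TMJ+\begin{bmatrix}0&0\\0&hI-F_{cc}-F_{cS}F_{Sc}/h\end{bmatrix}.$$
The first summand is positive semidefinite, and the lower block of the second is positive definite. Multiplying out gives $\overline M_{SS}=M$ and
$$\overline M_{cS}=-F_{cS}-F_{cS}N/h,\qquad\overline M_{cc}=hI-F_{cc}+F_{cS}NF_{Sc}/h^2.$$
The two terms containing $N$ have entries $o(\tau)$. Hence $\overline U:=\overline M+\widehat\Sigma-(1+h)I$ equals $U$ on $S\times S$ and equals $W-F+o(\tau)$ elsewhere. In particular, $\|\overline U\|_\infty\le\tau$.

The objective at a feasible $Z$ is therefore at most $1+h-\langle\overline M,Z\rangle$. The value $1+h$ is attained, so every solution has $Z_{cc}=0$ and is contained in $S$.

*Rank.* Let $Z$ be a solution of rank $r$, and write $Z_{ij}=\langle\zeta_i,\zeta_j\rangle$ with $\zeta_i\in\mathbb R^r$. Summing over nonzero $\zeta_i$, we have
$$\Big(\sum_i\|\zeta_i\|_2\Big)^2\le r\Big\|\sum_i\frac{\zeta_i\zeta_i^T}{\|\zeta_i\|_2}\Big\|_F^2\le r\|Z\|_1.$$
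Thus $w\sim N(0,Z)$ satisfies $\mathbb E\|w\|_1^2\le r\|Z\|_1$. By (8) and (13), $w^TWw\le C\tau\sqrt s(\|w\|_2^2+\|w\|_1^2/s)$ for every integer $s\ge1$. Averaging over $w$ and using (12),
$$h\le C\tau\sqrt s+\big(Cr/\sqrt s-(1-b)+o(1)\big)\tau\|Z\|_1.$$
Taking $\sqrt s$ to be a large multiple of $r$ gives $h\le C\tau r$. Hence $r\ge p^\delta$.

*Recovery.* Let $T\subset S$ index the nonzero rows of $Z$, so that $|T|\to\infty$. Let $w$ be a unit maximal eigenvector of $\widehat\Sigma_{TT}$, extended by zeros, and put $\mu=b\tau\sqrt{|T|}$. By (12) and (13), $|\mathbf 1^Tw|\sim\sqrt{|T|}$. So, entrywise,
$$(\widehat\Sigma-I)w=\pm\mu\mathbf 1_S+Ww+o(\mu).$$
By (13), any $|T|$ coordinates of $Ww$ have Euclidean norm $O(\mu)$. Only $O(1)$ coordinates can therefore exceed $\mu/4$ in magnitude. It follows that $\widehat s=\operatorname{sign}f_{\mu/2}((\widehat\Sigma-I)w)$ differs from $\pm\mathbf 1_S$ in $O(1)$ places.

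Bernstein's inequality gives $\|W\mathbf 1_S\|_\infty=O_P(\tau\sqrt k)=o_P(1)$. Hence $(\widehat\Sigma-I)\widehat s=\pm\beta\mathbf 1_S+o_P(1)$ entrywise. Thresholding this vector at $\beta/2$ gives the signed support. □

5.3. *Proof of part (c).* It suffices to show that w.h.p. $V_\rho(\widehat\Sigma)>V_\rho(\widehat\Sigma_{SS})$ for all $\rho=x\tau>0$. Choose
$$b<x_0<\sqrt{1-2a},\qquad b+\sqrt a<x_1<1,$$
with $x_0=x_1$ if $a=0$.

*Case $x\le x_0$.* Proposition 11 gives $V_\rho(\widehat\Sigma)\ge V_{x_0\tau}(\widehat\Sigma)\to\infty$, whereas $V_\rho(\widehat\Sigma_{SS})\le9(1+\beta)$.

*Case $x_0<x<x_1$.* Here $a>0$. For fixed $x\in[x_0,x_1]$ and $\varepsilon>0$, Lemma 12 and (12) give, w.h.p.,
$$V_{x\tau}(\widehat\Sigma)\ge1+\tau p^{e_1(x)-\varepsilon},\qquad V_{x\tau}(\widehat\Sigma_{SS})\le1+\tau p^{e_2(x)+\varepsilon},$$
where
$$e_1(x)=\min\{a,(1-x^2)/2\},\qquad e_2(x)=\big(a-(x-b)^2\big)_+/2.$$
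We have $e_1>e_2$ on $[x_0,x_1]$. Indeed, $e_1>0$, $e_2\le a/2$, and
$$1-x^2-a+(x-b)^2\ge(1-b)^2-a>0.$$
Both values are monotone in $x$, and both exponents are continuous. A finite grid therefore covers the whole interval.

*Case $x\ge x_1$.* The largest of the $p-k$ independent diagonal noise entries gives
$$V_\rho(\widehat\Sigma)\ge1-\rho+(\sqrt2-o_P(1))\tau.$$
Fix $y\in(\sqrt a,x_1-b)$. In (3), take $U_{ii}=\rho$ and $U_{ij}=\widehat\Sigma_{ij}-f_\rho(\widehat\Sigma_{ij})$ for $i\ne j$. By Gershgorin's theorem and (12), w.h.p.
$$V_\rho(\widehat\Sigma_{SS})\le1-\rho+(b+o_P(1))\tau+\max_{i\in S}\Xi_i,\qquad\Xi_i:=W_{ii}+\sum_{j\in S\setminus\{i\}}(|W_{ij}|-y\tau)_+.$$

Let $\lambda=ny\tau/\sqrt2$. Fix $\varepsilon>0$ with $1+\varepsilon<\sqrt2$ and $y^2/(1+\varepsilon)>a$. Condition on $g_i$ with $\|g_i\|_2^2\le(1+\varepsilon)n$, and let $\varphi$ be the conditional density of $W_{ij}$. For $t\ge0$, we have $e^{\lambda t}\varphi(y\tau+t)\le p^{-y^2/(1+\varepsilon)}\varphi(t)$. Hence
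$$\mathbb E\big[e^{\lambda(|W_{ij}|-y\tau)_+}\mid g_i\big]\le1+p^{-y^2/(1+\varepsilon)},$$
and the product of these bounds over $j\in S$ is eventually at most $2$. Also $\mathbb Ee^{\lambda W_{ii}}=e^{(1+o(1))\lambda^2/n}=p^{y^2+o(1)}$. Markov's inequality gives
$$\mathbb P\big[\Xi_i>\sqrt2y\tau,\ \|g_i\|_2^2\le(1+\varepsilon)n\big]\le p^{-y^2+o(1)}=o(1/k).$$
So $\max_i\Xi_i\le\sqrt2y\tau$ w.h.p. Since $b+\sqrt2y<\sqrt2x_1<\sqrt2$, the claim holds for all $x\ge x_1$ at once. □

## 6. Discussion

For $k=o(\sqrt p)$, the sorted noise variances determine when the SDP is exact, and the rank-one condition of [1] has a sharp threshold. For the identity base matrix, we also found the threshold for excluding all noise variables, over all penalties and all ranks.

Several questions are not settled here. In the phase of Theorem 3(b), we recover the signed support by two further thresholding steps. We do not know whether the maximal eigenvector of the solution already has that signed support. For $k\asymp\sqrt p$, we give only the order of the threshold, and we do not treat bounded $k$. Finally, the proofs rely on Gaussian sampling, and it would be useful to know for which other distributions the same constants hold.

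## APPENDIX A: STANDARD TOOLS

**(T1)** Let $g,g'$ be centered Gaussian vectors with $\operatorname{cov}g\preceq\operatorname{cov}g'$. Then $\mathbb E\Phi(g)\le\mathbb E\Phi(g')$ for convex $\Phi$, by Jensen's inequality. Also $\mathbb P[g'\in\mathcal K]\le\mathbb P[g\in\mathcal K]$ for symmetric convex sets $\mathcal K$ [2].

**(T2)** An $\ell$-Lipschitz function of a standard Gaussian vector exceeds its mean by $\ell t$ with probability at most $e^{-t^2/2}$. If $G$ is an $N\times m$ standard Gaussian matrix, then $|\|Gv\|_2-\sqrt N|\le\sqrt m+t$ for all unit $v$, with probability at least $1-2e^{-t^2/2}$ [8]. The upper bound persists for i.i.d. Gaussian rows with covariance at most $I$.

**(T3)** (Maurey–Pisier [20].) Let $g,g'$ be i.i.d. centered Gaussian vectors, let $F$ be a locally Lipschitz vector-valued map with $F(g)$ integrable, and let $\Phi$ be convex. Then
$$\mathbb E\Phi(F(g)-\mathbb EF(g))\le\mathbb E\Phi\big(\tfrac\pi2\nabla F(g)g'\big).$$

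**(T4)** (Bandeira–van Handel [3].) Let $B$ be a zero–one matrix of order $N\ge2$ with at most $D$ ones in each row and column. If $G$ is standard Gaussian, then $\mathbb E\|B\circ G\|\le C(\sqrt D+\sqrt{\log N})$.

**(T5)** (Restricted invertibility [5], in the form of [22, Theorem 2].) Let $M\succeq0$ be nonzero of order $j$, and let $\varepsilon\in(0,1)$. There is a set $T$ with $|T|\ge\lfloor\varepsilon^2\operatorname{tr}M/\|M\|\rfloor$ and $M_{TT}\succeq(1-\varepsilon)^2(\operatorname{tr}M/j)I$.

**(T6)** (Grothendieck; see [12].) If $M\succeq0$, then $|\langle\Theta,M\rangle|\le2\|\Theta\|_{\infty\to1}\max_iM_{ii}$. Here $\|\Theta\|_{\infty\to1}$ is the maximum of $u^T\Theta v$ over sign vectors $u,v$.

**(T7)** (Funk–Hecke and Laplace formulas [19].) Let $\xi,\xi'$ be independent and uniform on the unit sphere of $\mathbb R^n$, and let $t=\langle\xi,\xi'\rangle$. The integral operator with kernel $\phi(\langle\xi,\xi'\rangle)$ acts on spherical harmonics of degree $l$ as multiplication by $\mathbb E[\phi(t)P_l(t)]$. Moreover, $P_l(t)=\mathbb E_\eta(t+\mathrm i\sqrt{1-t^2}\,\eta)^l$, where $\eta$ is a coordinate of a uniform unit vector in $\mathbb R^{n-1}$. In particular, $P_1(t)=t$, and $|P_l(t)|\le t^2+1/(n-1)$ for $l\ge2$.

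Finally, comparing the Gaussian density at $r+t$ with its value at $t$ gives
$$\mathbb Ef_r(\zeta)^2\le ve^{-r^2/(2v)}\qquad\text{for }\zeta\sim N(0,v).\tag{15}$$

## APPENDIX B: PROOFS FOR SECTION 3.3

**B.1. Proof of Lemma 7.** Let $B_{ij}=\mathbb I[|K_{ij}|>r]$. By (T3), the left side is at most $\frac\pi2\mathbb E\|B\circ(\nabla K(g)g')\|$. Given $g$, the matrix $\nabla K(g)g'$ is centered Gaussian with covariance at most $\ell^2I$. By (T1), we may replace it by $\ell G$ with $G$ standard Gaussian. Now apply (T4). □

**B.2. Proof of Lemma 8.** Call the matrix $K$. Let $v=o(1/n)$ bound the variances of its entries, and let $\ell^2=e^{C_0L}/n$ bound its covariance, where $C_0\ge1$. Put $r=\varepsilon\sigma$ and $\omega=r^2/(vL)$, so that $\omega\to\infty$. By (4), it suffices to show that $\mathbb E\|f_r(K)\|\to0$.

If $e^{C_0L}>n^{1/4}$, then $\log m=O(L)$. In this case (15) gives $\mathbb E\|f_r(K)\|_F^2\le m^2e^{-\omega L/2}\to0$.

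Otherwise $\ell^2\le n^{-3/4}$ and $\log m=O(\log n)$. With $D$ as in Lemma 7, some row or column of $f_{r/2}(K)$ has norm at least $r\sqrt D/2$. Each such norm is an $\ell$-Lipschitz function of a standard Gaussian vector. By (15), its mean is at most $\sqrt{mv}\,e^{-\omega L/16}$. Hence
$$\mathbb E\sqrt D\le\frac2r\big(\sqrt{mv}\,e^{-\omega L/16}+C\ell\sqrt{\log m}\big).$$
We have $\mathbb Ef_r(K)=0$, and eventually $r\ge n^{-1/2}\ge\sqrt v$. Lemma 7 therefore gives
$$\mathbb E\|f_r(K)\|\le Ce^{(C_0+1)L/2-\omega L/16}+Cn^{-1/4}\sqrt{\log n}\to0.\qquad\square$$

**B.3. Proof of Lemma 9.** Let $H'$ be an independent copy of $H$. The pair $(H\pm H')/\sqrt2$ has the law of $(H,H')$. So $HH^T-H'H'^T$ has the law of $HH'^T+H'H^T$. By Jensen's inequality,
$$\mathbb E\Psi_r(HH^T-\mathbb EHH^T)\le\mathbb E\Psi_r(2HH'^T).$$
By (T1) and (T2), with probability $1-O(m^{-3})$, all rows of $H$ have norm at most $o(1)+C\sqrt{\log m/n}=o(1)$, and $\|H\|\le e^{CL}$. Given such an $H$, the matrix $HH'^T$ is centered Gaussian. Its entries have variance $o(1/n)$, and its covariance is at most $(\|H\|^2e^{CL}/n)I$. Lemma 8 applies. □

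## APPENDIX C: PROOF OF LEMMA 10

**C.1. Sampling a kernel.** Let $\xi_1,\dots,\xi_N$ be i.i.d. Let $\psi$ be a bounded symmetric kernel with $\mathbb E\psi(\xi_1,\xi_2)^2\le q$, and let $\mathcal T$ be its integral operator on $L^2$. Set $\Theta_{ij}=\psi(\xi_i,\xi_j)$ for $i\ne j$, and $\Theta_{ii}=0$. We claim that
$$\mathbb E\|\Theta\|_{\infty\to1}\le4N^2\|\mathcal T\|+16N^{3/2}\sqrt q.\tag{16}$$
Bounds of this kind for random submatrices appear in [21]. We include a proof.

For a uniformly random index set $I$, the matrix $\Theta$ is four times the mean of its restriction to $I\times I^c$. Hence $\mathbb E\|\Theta\|_{\infty\to1}\le4\mathbb E\|\Theta'\|_{\infty\to1}$, where $\Theta'_{ij}=\psi(\xi_i,\xi'_j)$ and the $\xi_j'$ are independent copies.

For a class $\mathcal F=-\mathcal F$ and independent signs $\epsilon_i$, symmetrization and contraction [17] give
$$\mathbb E\sup_{f\in\mathcal F}\sum_i|f(\xi_i)|\le N\sup_{f\in\mathcal F}\mathbb E|f|+2\,\mathbb E\sup_{f\in\mathcal F}\sum_i\epsilon_if(\xi_i).\tag{17}$$
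Given the $\xi'_j$, apply (17) to the functions $\sum_jv_j\psi(\cdot,\xi_j')$, where $v$ ranges over sign vectors. By the duality of $L^1$ and $L^\infty$,
$$\mathbb E\|\Theta'\|_{\infty\to1}\le N\,\mathbb E\sup_{|w|\le1}\sum_j|\mathcal Tw(\xi_j')|+2N\sqrt{Nq}.$$
Now apply (17) to the class $\{\mathcal Tw:|w|\le1\}$. The remaining expectation is at most
$$N\|\mathcal T\|+2\,\mathbb E\Big|\sum_j\epsilon_j\psi(\xi_1,\xi_j')\Big|\le N\|\mathcal T\|+2\sqrt{Nq}.$$
This proves (16).

**C.2. Completing the proof.** W.h.p. at least $N=\lfloor m/3\rfloor$ columns of $G$ have squared norm at least $n$. Keep the first $N$ of them. Their directions $\xi_i$ are i.i.d. uniform on the sphere. Put
$$t_{ij}=\langle\xi_i,\xi_j\rangle,\qquad\phi=\mathbb I_{[s,2s]},\qquad q=\mathbb E\phi(t_{12}).$$
The density of $t_{12}$ is at least $c\sqrt n(1-t^2)^{(n-3)/2}$. Integrating over $[s,(1+\varepsilon/4)s]$ gives $Nq\ge cD\to\infty$. The $t_{ij}$ with $i<j$ are pairwise independent, so w.h.p. $\sum_{i\ne j}\phi(t_{ij})\ge N^2q/2$.

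Take any admissible $U$, and let $h_U=\lambda_{\max}(G^TG/n-I-U)$. Let $M$ be the restriction of $(1+h_U)I+U-G^TG/n$ to the chosen indices. Then $M\succeq0$ and $M_{ii}\le h_U$. Moreover, $M_{ij}\le-\varepsilon s$ whenever $\phi(t_{ij})=1$. Thus
$$\sum_{i\ne j}\phi(t_{ij})M_{ij}\le-\varepsilon sN^2q/2.\tag{18}$$

Write $\phi(t)=q+\mu t+\psi(t)$, with one of two choices of $\mu$. By (T7), the operator of the kernel $\psi$ is bounded as follows:

- If $\mu=0$, then $\|\mathcal T\|\le2sq$.
- If $\mu=n\mathbb E[t_{12}\phi(t_{12})]\in[0,2nsq]$, the component of degree one is removed, and $\|\mathcal T\|\le6s^2q$.

In both cases $\mathbb E\psi(t_{12})^2\le q$. The matrix $(q+\mu t_{ij})$ is positive semidefinite, so
$$\sum_{i\ne j}(q+\mu t_{ij})M_{ij}\ge-(q+\mu)Nh_U.$$
Combining this with (18) and (T6) gives
$$\varepsilon sN^2q/2\le h_U\big\{(q+\mu)N+2\|\Theta\|_{\infty\to1}\big\}.$$
The expression in braces does not depend on $U$, so the same inequality holds for $h$. By (16) and Markov's inequality,
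$$\frac1h=O_P\Big(\frac{\mu}{sNq}+\frac{\|\mathcal T\|}{sq}+\frac1{s\sqrt{Nq}}\Big).$$
The two choices of $\mu$ give (7). □
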